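\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cs{\mathbin{\#}}

\begin{document}

\title{On hyperbolic 3--manifolds with two reducible fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman and Matignon asked whether two reducible Dehn fillings of a hyperbolic 3--manifold must both have a summand $L(2,1)$, $L(3,1)$ or $L(4,1)$. We show that the answer is no. There are hyperbolic manifolds of arbitrarily large volume with fillings $L(2,1)\cs L(3,1)$ and $L(6,1)\cs L(N,q)$, and $(N,q)$ can be any pair with $N>1$ dividing $q^2-q+1$. We then consider all hyperbolic manifolds with two reducible fillings in which one core meets the spine of a lens space summand twice, with opposite signs. Within this class our examples are the only counterexamples, and no manifold has a third reducible filling.
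\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a hyperbolic 3--manifold whose boundary is a torus. By Thurston's work, the filling $M(\alpha)$ is hyperbolic for all but finitely many slopes $\alpha$. It is rare for two of the remaining fillings to be reducible. When this happens we call the two slopes an \emph{$(S,S)$ pair}, the letter $S$ standing for an essential sphere. Gordon and Luecke \cite{GLu} proved that such slopes are at distance one, so $M$ has at most three reducible fillings.

The first manifold with two reducible fillings is due to Gordon and Litherland \cite{GLi}. Infinite hyperbolic families were found by Eudave-Mu\~noz and Wu \cite{EW} and by Hoffman and Matignon \cite{HM}. The latter paper raises two questions \cite[\S4]{HM}, which we give in the form recorded by Dunfield \cite{Du}.
\begin{enumerate}
\item Can three fillings of $M$ be connected sums?
\item If two fillings of $M$ are connected sums, must both have a summand $L(2,1)$, $L(3,1)$ or $L(4,1)$?
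\end{enumerate}
Dunfield examined the $59{,}107$ one-cusped manifolds made of at most nine ideal tetrahedra. Fourteen of them have two such fillings, and the answer to (2) is yes for all fourteen.

In a related setting, Audoux, Lecuona and Roukema \cite{ALR} apply the following plan to lens space surgeries. One fixes a parent link, writes its exceptional fillings in closed form, and turns the requirements on several slopes into diophantine equations. Their parent, the minimally twisted 5--chain link, carries ten of the twelve classes of Berge knots. Our parents are the links with which Baker \cite{Ba1} describes one of the two remaining classes, the curves on the fibre of the trefoil, and which he relates to longer chain links. We add the trefoil itself as a further component and fill it along its Seifert fibre. This answers (2).

\begin{theorem}\label{thm1}
Let $N>1$ and $q$ be integers such that $N$ divides $q^2-q+1$. Then there is a hyperbolic manifold $M$ with torus boundary, and slopes $\alpha$ and $\beta$, such that
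\[
M(\alpha)=L(6,1)\cs L(N,q),\qquad M(\beta)=L(2,1)\cs L(3,1).
\]
If $N\geq7$, then $M(\alpha)$ has no summand $L(2,1)$, $L(3,1)$ or $L(4,1)$. The volumes of these manifolds are unbounded.
\end{theorem}

The first counterexample has $M(\alpha)=L(6,1)\cs L(7,3)$. By Dunfield's computation, every counterexample needs at least ten tetrahedra. As the volumes are unbounded, no single parent link accounts for all of them.

It is natural to ask whether the same mechanism produces other summands. Call $\alpha$ a \emph{band slope of order $p\geq2$} if there are a solid torus $V\subset\operatorname{int}M$ and a properly embedded pair of pants $P\subset M\setminus\operatorname{int}V$ such that
\begin{itemize}
\item two components of $\partial P$ are oppositely oriented curves of slope $\alpha$ on $\partial M$;
\item the third lies on $\partial V$, at distance $p$ from the meridian of $V$.
\end{itemize}
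In $M(\alpha)$ the surface $P$ closes up to a disc, and this disc and $V$ together form a spine of a lens space summand of order $p$. The core of the filling meets the spine twice, with opposite signs. The slope $\alpha$ of Theorem~\ref{thm1} is a band slope of order $6$.

\begin{theorem}\label{thm2}
Let $M$ be a hyperbolic manifold with torus boundary, let $(\alpha,\beta)$ be an $(S,S)$ pair, and suppose that $\alpha$ is a band slope of order $p$. Then $p\in\{2,3,4,6\}$, and $M$ has no third reducible filling.
\begin{itemize}
\item If $p\leq4$, then both fillings have a summand $L(2,1)$, $L(3,1)$ or $L(4,1)$.
\item If $p=6$, then $M$ is one of the manifolds constructed for Theorem~\ref{thm1}.
\end{itemize}
\end{theorem}

So in the presence of a band slope the answer to (1) is no, and the answer to (2) becomes yes once $L(6,1)$ is added to the list. We do not prove either statement without the band slope. In particular, (1) remains open in general.

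\subsection{Article structure}
Section~\ref{notation} fixes notation. Section~\ref{trefoil} constructs the examples and proves Theorem~\ref{thm1}. Section~\ref{band} enumerates the $(S,S)$ pairs with a band slope and proves Theorem~\ref{thm2}. Both sections begin with a precise statement and a table of fillings. The results quoted from the literature, and one technical lemma, are collected in the Appendix. No proof uses a computer.

\subsection{Remarks on earlier work}
That a curve on a genus one fibre has a lens space surgery goes back to Berge \cite{Be}. The construction closest to ours is Baker's \cite{Ba2}. He fills a once-punctured torus bundle at distance \emph{one} from the boundary of the fibre, and obtains knots in $L(r,1)\cs L(s,1)$ with lens space surgeries. We fill at distance six, which makes the second filling reducible as well. Gainullin \cite{Ga} also creates connected sums by filling along a Seifert fibre. Our volume argument is Baker's \cite{Ba1}, and Lemma~\ref{scharlemann} is a version of standard lemmata from \cite{GLu,Wu}. We claim no novelty for the manifolds with $p\leq4$.

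\section{Notation and conventions}\label{notation}

All 3--manifolds are compact, connected and orientable. Homeomorphisms may reverse orientation, and we do not record the orientations of summands. Thus $L(p,1)$ is the only lens space of order $p$ when $p\in\{2,3,4,6\}$. We set $L(1,q)=S^3$ and $L(0,1)=S^2\times S^1$. The distance between slopes is denoted by $\Delta$.

Let $F$ be a torus with an open disc removed. A \emph{curve} on $F$ is a non-separating simple closed curve. It is determined up to isotopy by its class in $H_1(F)$, taken up to sign. We write $t_\gamma$ for the Dehn twist along $\gamma$, and identify the mapping class group of $F$, with free boundary, with $\mathrm{SL}_2(\Z)$.

For an orientation-preserving homeomorphism $\varphi$ of $F$, set
\[
X_\varphi=F\times[0,1]\big/(x,1)\sim(\varphi(x),0).
\]
The boundary of a fibre is a slope $\lambda$ on $\partial X_\varphi$. Given a curve $\gamma$ and a slope $\mu$ on $\partial X_\varphi$, let $M(\varphi,\gamma,\mu)$ be the exterior of the knot $\gamma\times\{\frac12\}$ in $X_\varphi(\mu)$.

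A knot lying on a surface has two preferred slopes: its meridian $\beta$, and the framing $\alpha$ given by the surface. With suitable signs, surgery along $\beta+n\alpha$ amounts to cutting along the surface and regluing by the $n$th power of the Dehn twist along the knot.

Put $\zeta=e^{i\pi/3}$. Remove a small round disc about $0$ from $\C/\Z[\zeta]$ and from $\C/\Z[i]$. Multiplication by $\zeta^2$, $i$ and $\zeta$ gives rotations $\rho_3$, $\rho_4$ and $\rho_6$ of $F$, of orders $3,4,6$ and traces $-1,0,1$. As $\Z[\zeta]$ and $\Z[i]$ are principal ideal domains, every element of $\mathrm{SL}_2(\Z)$ with trace $-1$, $0$ or $1$ is conjugate in $\mathrm{GL}_2(\Z)$ to the corresponding rotation.

The suspension flow is a Seifert fibration of $X_{\rho_p}$. Its base is a disc with two cone points, of orders $(3,3)$, $(2,4)$ and $(2,3)$ for $p=3,4,6$ respectively. The regular fibre is a slope $f$ with $\Delta(f,\lambda)=p$. The manifold $X_{\rho_6}$ is the exterior of the trefoil.

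\section{$(S,S)$ pairs from the trefoil}\label{trefoil}

In this section a curve $\gamma$ is a primitive element $a+b\zeta$ of $\Z[\zeta]$, and we write $M_\gamma=M(\rho_6,\gamma,f)$. Theorem~\ref{thm1} follows from the next statement and the uniqueness of prime decompositions.

\begin{theorem}\label{trefoil_thm}\leavevmode
\begin{enumerate}
\item $M_\gamma(\beta)=L(2,1)\cs L(3,1)$ and $M_\gamma(\alpha)=L(6,1)\cs L(N,q)$, where $N=a^2+ab+b^2$ and $N\mid q^2-q+1$.
\item Every pair $(N,q)$ with $N\geq1$ and $N\mid q^2-q+1$ occurs.
\item Every $M_\gamma$ is hyperbolic.
\item The volumes of the $M_\gamma$ with $N\geq7$ are unbounded.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
$(a,b)$ & $M_\gamma(\alpha)$ & $M_\gamma(\beta)$\\ \hline\hline
$(1,0)$ & $L(6,1)$ & $L(2,1)\cs L(3,1)$\\ \hline
$(1,1)$ & $L(6,1)\cs L(3,1)$ & $L(2,1)\cs L(3,1)$\\ \hline
$(2,1)$ & $L(6,1)\cs L(7,3)$ & $L(2,1)\cs L(3,1)$\\ \hline
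$(3,2)$ & $L(6,1)\cs L(19,12)$ & $L(2,1)\cs L(3,1)$\\ \hline
$(a,1)$ & $L(6,1)\cs L(a^2+a+1,a+1)$ & $L(2,1)\cs L(3,1)$\\ \hline
\end{tabular}
\medskip
\caption{Some of the manifolds $M_\gamma$ and their two fillings.}
\end{table}

\begin{remark}
The fillings in the first row are those of an example of Boyer and Zhang \cite[Example~7.8]{BZ}, obtained from the Whitehead link.
\end{remark}

\subsection{The two fillings}
By definition $M_\gamma(\beta)=X_{\rho_6}(f)$, which is $L(2,1)\cs L(3,1)$ by Lemma~\ref{heil}. We compute the other filling for any monodromy.

\begin{lemma}\label{filling}
Write $\varphi(\gamma)=q\gamma+N\gamma'$, where $(\gamma,\gamma')$ is a basis of $H_1(F)$ and $N\geq0$. If $\Delta(\mu,\lambda)=p$, then
\[
M(\varphi,\gamma,\mu)(\alpha)=L(p,r)\cs L(N,q)
\]
for some $r$. Moreover $N\mid q^2-\tau q+1$, where $\tau$ is the trace of $\varphi$.
\end{lemma}

\begin{proof}
Perform the $\alpha$--surgery in $X_\varphi$. The fibre containing the knot meets its exterior in a pair of pants. Two meridian discs of the new solid torus close this up to a disc $D$ with boundary $\lambda$, and they split the solid torus into two 2--handles.

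Cutting along $D$ therefore gives $F\times[0,1]$ with 2--handles attached along $\gamma\times\{0\}$ and $\varphi^{-1}(\gamma)\times\{1\}$. This manifold is bounded by a sphere. Capping it with a ball gives the union of two solid tori with meridians $\gamma$ and $\varphi^{-1}(\gamma)$, which is $L(N,q)$. Gluing the two copies of $D$ back together, we find that the surgered manifold is $(S^1\times D^2)\cs L(N,q)$, with meridian $\lambda$. Filling along $\mu$ turns the first summand into $L(p,r)$.

Finally, the matrix of $\varphi$ in the basis $(\gamma,\gamma')$ is $\left(\begin{smallmatrix}q&*\\N&\tau-q\end{smallmatrix}\right)$, and its determinant is $1$.
\end{proof}

\subsection{Enumeration of the lens spaces}
Since $\zeta^2=\zeta-1$, we have $\rho_6(\gamma)=-b+(a+b)\zeta$. Hence
\[
N=\det\begin{pmatrix}a&-b\\ b&a+b\end{pmatrix}=a^2+ab+b^2 .
\]
Lemma~\ref{filling}, with $p=6$ and $\tau=1$, now gives (1).

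Conversely, suppose that $q^2-q+1=NN'$. The matrix $\left(\begin{smallmatrix}q&-N'\\N&1-q\end{smallmatrix}\right)$ has determinant $1$ and trace $1$, so it is the matrix of $\rho_6$ in some basis $(\gamma,\gamma')$. This proves (2).

\subsection{Hyperbolicity}
We treat all the parent links at once. Let $\gamma_1,\dots,\gamma_m$ be curves, with $m\geq1$, placed on the fibres of $X_{\rho_6}$ at levels $0<s_1<\dots<s_m<1$. Let $U$ be the exterior of this link in $X_{\rho_6}$. We write $U(\mu)$ for the filling of $U$ along a slope $\mu$ on $\partial X_{\rho_6}$.

\begin{lemma}\label{hyperbolic}
If $\gamma_i$ is not isotopic to $\gamma_{i+1}$ for any $i<m$, then $U$ and $U(f)$ are hyperbolic, provided also that $\rho_6(\gamma_m)$ is not isotopic to $\gamma_1$.
\end{lemma}

\begin{proof}
The fibre at level $s_i$ meets $U$ in a pair of pants $P_i$. These surfaces cut $U$ into $m$ blocks. Each block is a copy of $F\times[0,1]$ and meets $\partial U$ in three annuli: $\partial F\times[0,1]$, an annulus $A_0\subset F\times\{0\}$ and an annulus $A_1\subset F\times\{1\}$. By hypothesis the cores of $A_0$ and $A_1$ are non-isotopic curves on $F$. The $P_i$ are incompressible and the blocks are handlebodies, so $U$ is irreducible.

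Let $\Theta\subset U$ be an incompressible torus meeting $\bigcup P_i$ minimally. It cannot lie in a block, so it is cut into incompressible annuli. Each boundary curve of these is parallel in some $P_i$ to a component of $\partial P_i$. By Lemma~\ref{product} there are two kinds of annuli.
\begin{description}
\item[Vertical annuli] The two boundary curves are isotopic in $F$, so they are parallel to $\partial F$. The annulus is then parallel to $\partial F\times[0,1]$.
\item[Annuli parallel into one end of the block] By minimality the corresponding annulus in that end is not contained in a $P_i$. So it contains $A_0$ or $A_1$, and its boundary curves are parallel to the core of that annulus.
\end{description}
The two kinds cannot share a boundary curve, so all the annuli are of one kind. In the first case $\Theta$ is parallel to $\partial X_{\rho_6}$. In the second it is parallel to the boundary torus around one $\gamma_i$. Thus $U$ is atoroidal.

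If $U$ were Seifert fibred, the essential surface $\bigcup P_i$ would be horizontal. Each block would then be a product between its two pairs of pants. This is false, because both components of $\partial A_0$ lie on the same one. So $U$ is hyperbolic by Theorem~\ref{thurston}.

The fibre at level $0$ closes up to a non-separating torus in $U(\lambda)$. This torus is incompressible, as it is a fibre of the torus bundle $X_{\rho_6}(\lambda)$. Hence $U(\lambda)$ is not hyperbolic. Since $U$ has at least two boundary components and $\Delta(f,\lambda)=6$, Theorem~\ref{gordon} shows that $U(f)$ is hyperbolic.
\end{proof}

The rotation $\rho_6$ preserves no curve up to isotopy. So the case $m=1$ proves (3).

\subsection{Volumes}
Let $c_j$ be the curve $1$ for odd $j$ and the curve $\zeta$ for even $j$. Let $U_k$ be the exterior associated with the sequence
\[
c_1,\dots,c_k,c_{k+1},c_k,\dots,c_1 .
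\]
By Lemma~\ref{hyperbolic}, $U_k(f)$ is hyperbolic, and it has $2k+1$ cusps.

For each $j\leq k$, fill the two copies of $c_j$ along $\beta+n\alpha$ and $\beta-n\alpha$. The resulting Dehn twists cancel in pairs, from the middle outwards, and they are supported away from $\partial F$. So the bundle and the slope $f$ are unchanged, while the middle curve is replaced by its image $\gamma$ under a product of twists. The filled manifold is therefore $M_\gamma$.

As $n\to\infty$, its volume tends to that of $U_k(f)$, which is at least $2k+1$ (Theorem~\ref{thurston}). Only finitely many curves have $N<7$. This proves (4), and completes the proof of Theorem~\ref{trefoil_thm}. \qed

\section{$(S,S)$ pairs with a band slope}\label{band}

In this section we prove the following more precise form of Theorem~\ref{thm2}.

\begin{theorem}\label{band_thm}
Let $M$ be hyperbolic with torus boundary, let $(\alpha,\beta)$ be an $(S,S)$ pair, and let $\alpha$ be a band slope of order $p$.
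\begin{enumerate}
\item We have $p\in\{2,3,4,6\}$, and the two fillings are as in Table~\ref{band_table}.
\item If $p\geq3$, then $M=M(\rho_p,\gamma,f)$ for some curve $\gamma$, and $\alpha$ and $\beta$ are its preferred slopes.
\item No other filling of $M$ is reducible.
\end{enumerate}
\end{theorem}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}
\hline
$p$ & $M(\alpha)$ & $M(\beta)$ & condition\\ \hline\hline
$2$ & has a summand $L(2,1)$ & has a summand $L(2,1)$ & \\ \hline
$3$ & $L(3,1)\cs L(N,q)$ & $L(3,1)\cs L(3,1)$ & $N\mid q^2+q+1$\\ \hline
$4$ & $L(4,1)\cs L(N,q)$ & $L(2,1)\cs L(4,1)$ & $N\mid q^2+1$\\ \hline
$6$ & $L(6,1)\cs L(N,q)$ & $L(2,1)\cs L(3,1)$ & $N\mid q^2-q+1$\\ \hline
\end{tabular}
\medskip
\caption{The possible $(S,S)$ pairs with a band slope of order $p$.}\label{band_table}
\end{table}

We first find a once-punctured torus containing the core of $M(\beta)$. Its intersection with a reducing sphere leads to a linear equation in three integers, and we then examine the solutions.

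\subsection{Reduction to a once-punctured torus}\label{reduction}
Let $V$ and $P$ be as in the definition of a band slope. Let $\mu$ be the meridian of $V$, and $\lambda$ the slope of $P$ on $\partial V$. Set $Y=M(\beta)$ and $X=Y\setminus\operatorname{int}V$.

By Theorem~\ref{GL}, $\Delta(\alpha,\beta)=1$. So the two $\alpha$--curves of $\partial P$ cobound an annulus containing the core of the $\beta$--filling. Since these curves are oppositely oriented, the union of $P$ and the annulus is a once-punctured torus $F\subset X$ with boundary $\lambda$. The core is a curve $\gamma$ on $F$, with meridian $\beta$ and surface framing $\alpha$.

\begin{lemma}\label{irreducible}
The surface $F$ is incompressible in $X$, and $X$ is irreducible.
\end{lemma}

\begin{proof}
Suppose that $F$ is compressible. Compressing a parallel copy of $F$ gives a disc of slope $\lambda$ that is disjoint from $F$, and hence lies in $M$. A neighbourhood of this disc and $V$ is a punctured lens space of order $p\geq2$ in $M$. This contradicts the irreducibility of $M$.

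If $X$ contained an essential sphere, it would contain one disjoint from the incompressible surface $F$. That sphere lies in $M$, where it bounds a ball. The ball misses the connected set $\partial M\cup P\cup V$, so it lies in $X$, a contradiction.
\end{proof}

\subsection{Necessary conditions from $M(\beta)$}\label{graphs}
Among the essential spheres in $Y$ that meet $V$ in meridian discs, choose one, $\Sigma$, with the least number $n$ of discs. By Lemma~\ref{irreducible}, $n>0$. By minimality $R=\Sigma\cap X$ is incompressible.

Isotope $R$ so that each component of $\partial R$ meets $\partial F$ in $p$ points and, subject to this, so that $R\cap F$ has as few components as possible. Then no circle of $R\cap F$ bounds a disc in either surface.

Each disc of $\Sigma\cap V$ has a sign, that of its intersection with the core of $V$. As $R$ and $F$ are orientable and $\partial F$ is connected, we have the usual parity rule:
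\begin{equation}\label{parity}
\text{every arc of $R\cap F$ joins two discs of opposite signs.}
\end{equation}
Each disc meets $p$ arcs, so $n$ is even. No arc is boundary parallel in $F$, since an outermost one would guide an isotopy reducing $n$ by two.

There are $h=np/2$ arcs. In $F$ they form at most three families of parallel arcs, of sizes $w_1,w_2,w_3\geq0$, so
\begin{equation}\label{sum}
w_1+w_2+w_3=np/2 .
\end{equation}
Number their endpoints $1,\dots,2h$ along $\partial F$, starting at the beginning of a family. Let $s=0$, $w_1$ and $w_1+w_2$ for the three families respectively. Then, in a family of size $w$,
\begin{equation}\label{arcs}
\text{the $j$th arc joins the points $s+j$ and $s+h+w+1-j$}\qquad(1\leq j\leq w).
\end{equation}
The residue of an endpoint modulo $n$ is its \emph{label}. It records the disc of $\Sigma\cap V$ on which the endpoint lies. By \eqref{parity}, the two ends of an arc have different labels.

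The discs cut $V$ into $n$ 1--handles. A \emph{Scharlemann face} is a disc component of $F$ cut along $R$ all of whose corners, that is, sides on $\partial F$, lie on the same 1--handle. Its labels are those of the two ends of the handle.

\begin{lemma}\label{two}
We have $n=2$.
\end{lemma}

\begin{proof}
Suppose that $n\geq4$.
\begin{description}
\item[Case $p$ even] Here $h\equiv0\pmod n$, so the $j$th arc of a family has labels $s+j$ and $s+w+1-j$. If $w$ were odd, the middle arc would have equal labels. So $w$ is even, and if $w>0$ the two middle arcs bound a Scharlemann bigon. By Lemma~\ref{scharlemann}(3), $w\in\{0,2\}$.

Since $h\geq4$, at least two families are non-empty. The first two give Scharlemann bigons with labels $\{1,2\}$ and $\{3,4\}$. This contradicts Lemma~\ref{scharlemann}(2).

\item[Case $p$ odd] Here $h\equiv n/2\pmod n$. By \eqref{arcs}, the $j$th arc of a family has equal labels if $2j\equiv w+\frac n2+1$. The bigon between the $j$th and $(j+1)$st arcs is a Scharlemann face if $2j\equiv w+\frac n2$.

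Suppose that $w>n/2$. If $w+\frac n2$ is odd, then $j=\frac12(w+\frac n2+1)\leq w$ gives an arc with equal labels. If it is even, then $w\geq\frac n2+2$, and both values $j=\frac12(w\pm\frac n2)$ lie between $1$ and $w-1$. They give two Scharlemann bigons whose label pairs differ by $n/2$, and so are disjoint. This contradicts Lemma~\ref{scharlemann}(2).

Hence $w_i\leq n/2$ for each $i$, and the only solution of \eqref{sum} is $p=3$, $w_1=w_2=w_3=n/2$. The three families then leave two triangular faces. Their corners run from $kn/2$ to $kn/2+1$ for $1\leq k\leq6$, with the odd $k$ in one face and the even $k$ in the other. These are Scharlemann faces with labels $\{\frac n2,\frac n2+1\}$ and $\{n,1\}$, again contradicting Lemma~\ref{scharlemann}(2).\qedhere
\end{description}
\end{proof}

\subsection{Enumeration of the manifolds with $n=2$}\label{enumeration}
Now $R$ is an annulus, and $R\cap F$ consists of $p$ spanning arcs $e_1,\dots,e_p$, which cut $R$ into rectangles. Let $G\subset F$ be a regular neighbourhood of $\partial F\cup e_1\cup\dots\cup e_p$.

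A regular neighbourhood of $\partial X\cup R$ fibres over the circle with fibre $G$. Its monodromy $\varphi_0$ preserves orientation, permutes the $e_i$ cyclically, and preserves the set of endpoints on each component of $\partial R$. Let $E$ be $X$ cut along $F$. Then $E$ contains a product $G\times[0,1]$ running between the two copies $F^+$ and $F^-$ of $F$.

\subsubsection{Case $p\geq3$}
Suppose that the $e_i$ are all parallel in $F$. Then exactly two components of $\partial G\setminus\partial F$ run along a single arc, and they run along the two outermost arcs. So $\varphi_0$ preserves this pair of arcs, which is impossible as it permutes $p\geq3$ arcs transitively.

Hence the $e_i$ are not all parallel, and $F\setminus G$ consists of discs. Each annulus in the frontier of $G\times[0,1]$ forms a sphere with two of these discs. The sphere bounds a ball in $X$. The ball misses the connected set $\partial X\cup F$, once the sphere is pushed off $F$, so it is the adjacent region of $E$. Thus $E$ is a product, and $X=X_\varphi$ for an extension $\varphi$ of $\varphi_0$.

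The map $\varphi$ preserves a cell decomposition of $F$. Its $p$th power fixes every oriented arc $e_i$, and no smaller positive power fixes an arc. So $\varphi$ can be chosen periodic of order $p$, with the components of $\partial R$ as orbits of the suspension flow. A periodic map of $F$ acts on $H_1(F)$ with the same order. It follows that $p\in\{3,4,6\}$, that $\varphi$ is conjugate to $\rho_p$, and that $\mu=f$.

Therefore $M=M(\rho_p,\gamma,f)$. Lemmata~\ref{filling} and~\ref{heil} give the last three rows of Table~\ref{band_table}.

\subsubsection{Case $p=2$}\label{ptwo}
As in the proof of Lemma~\ref{two}, each family has even size. So $e_1$ and $e_2$ are parallel, and they bound a Scharlemann bigon. By Lemma~\ref{scharlemann}(1), $M(\beta)$ has a summand $L(2,1)$. So does $M(\alpha)$, because $\alpha$ is a band slope of order $2$. This gives the first row.

We record one more consequence. Two components of $\partial G$ run along a single arc. They cobound an annulus in $F\setminus G$, so with their boundary orientations they represent $\delta$ and $-\delta$ for some curve $\delta$. The map $\varphi_0$ exchanges them. Hence $E$ contains an annulus with oriented boundary $\delta^++\delta^-$, where $\delta^\pm$ is the copy of $\delta$ in $F^\pm$.

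If $\gamma$ were isotopic to $\delta$, we would obtain an annulus in $M$ bounded by two coherently oriented curves of slope $\alpha$. Such an annulus is essential. As $M$ is hyperbolic, the algebraic intersection number $\gamma\cdot\delta$ is therefore non-zero.

\subsection{Excluding a third slope}
Suppose that $M(\beta')$ is a third reducible filling. By Theorem~\ref{GL}, $\beta'=\beta\pm\alpha$. Sections \ref{reduction}--\ref{enumeration} apply to $\beta'$ with the same $V$, $P$ and $p$. The new manifold $X'$ is obtained from the same $E$, with the gluing changed by $t_\gamma^{\pm1}$.
\begin{description}
\item[Case $p\geq3$] The monodromy $t_\gamma^{\pm1}\varphi$ of $X'$ has order $p$, so it has the same trace $\tau$ as $\varphi$. In the basis of Lemma~\ref{filling} we compute that this trace is $\tau\pm N$. Hence $N=0$, which is impossible because $\rho_p$ preserves no curve.

\item[Case $p=2$] Section~\ref{ptwo}, applied to $X'$, gives a curve $\delta'$ with $\gamma\cdot\delta'\neq0$ such that $\delta'^++(t_\gamma^{\pm1}\delta')^-$ vanishes in $H_1(E)$. The kernel of $H_1(\partial E)\to H_1(E)$ is isotropic, and $F^+$ and $F^-$ are oppositely oriented in $\partial E$. Pairing with $\delta^++\delta^-$ gives
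\[
0=\delta\cdot\delta'-\delta\cdot t_\gamma^{\pm1}(\delta')=\pm(\gamma\cdot\delta)(\gamma\cdot\delta'),
\]
a contradiction.
\end{description}
This completes the proof of Theorem~\ref{band_thm}. \qed

\subsection{Distinctness of the examples}
In $M_\gamma$ the slope $\alpha$ is a band slope of order $6$: take for $V$ the solid torus attached along $f$, and for $P$ the fibre minus a neighbourhood of $\gamma$. So, when $N>1$, the manifold $M_\gamma$ has exactly two reducible fillings. In particular, different values of $N$ give non-homeomorphic manifolds.

\appendix
\section{Standard facts used in this article}

\subsection{Concerning hyperbolic manifolds and their fillings}

\begin{theorem}[Thurston \cite{Th}; Adams \cite{Ad}]\label{thurston}
A manifold whose boundary is a non-empty union of tori is hyperbolic if and only if it is irreducible, atoroidal and not Seifert fibred. If some of its cusps are filled along slopes whose lengths tend to infinity, the fillings are eventually hyperbolic, and their volumes tend to the original volume. A hyperbolic manifold with $m$ cusps has volume at least $mv_3$, where $v_3>1$ is the volume of the regular ideal tetrahedron.
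\end{theorem}

\begin{theorem}[Gordon \cite{Go}]\label{gordon}
Let $U$ be a hyperbolic manifold bounded by at least two tori, and let $r$ and $s$ be slopes on one of them. If neither $U(r)$ nor $U(s)$ is hyperbolic, then $\Delta(r,s)\leq5$.
\end{theorem}

\begin{theorem}[Gordon--Luecke \cite{GLu}]\label{GL}
Let $M$ be irreducible with torus boundary. If $M(r)$ and $M(s)$ are reducible, then $\Delta(r,s)\leq1$.
\end{theorem}

\subsection{Concerning Seifert manifolds and products}

\begin{lemma}[Heil \cite{He}]\label{heil}
Let $X$ be Seifert fibred over a disc with two cone points, of orders $r$ and $s$. The filling of $X$ along the regular fibre is a connected sum of two lens spaces, of orders $r$ and $s$.
\end{lemma}

\begin{lemma}[Waldhausen {\cite[\S3]{Wa}}]\label{product}
An incompressible annulus in $F\times[0,1]$ with boundary in $\operatorname{int}F\times\{0,1\}$ is either isotopic to a vertical annulus or parallel to an annulus in $F\times\{0,1\}$.
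\end{lemma}

\subsection{Concerning Scharlemann faces}

\begin{lemma}\label{scharlemann}
In the setting of Section~\ref{graphs}, the following hold.
\begin{enumerate}
\item If there is a Scharlemann face with $r$ corners, then $Y$ has a lens space summand of order $r$.
\item If $n\geq4$, no two Scharlemann faces have disjoint pairs of labels.
\item If $n\geq4$, there are no four consecutive parallel arcs in $F$ whose middle two bound a Scharlemann bigon.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\sigma$ be the face, and $H$ the 1--handle that carries its corners. We have $r\geq2$, as no arc is boundary parallel in $F$. The $r$ arcs of $\partial\sigma$ and the two ends of $H$ divide $\Sigma$ into $r$ open discs, which we call \emph{sectors}.

Let $\Omega$ be a sector, containing $k$ discs of $\Sigma\cap V$, and let $D$ be a disc neighbourhood of $\Sigma\setminus\Omega$ in $\Sigma$. By \eqref{parity}, $H$ is attached to one side of $D$. So a regular neighbourhood of $D\cup H$ is a solid torus, and $\partial\sigma$ runs $r$ times around it. Adding $\sigma$ gives a punctured lens space of order $r$, which proves (1).

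The boundary of this punctured lens space is an essential sphere, because $Y$ is reducible and so is not a lens space. It meets $V$ in $2(n-2-k)+2$ meridian discs. By the minimality of $n$,
\begin{equation}\label{sector}
k\leq \tfrac n2-1 .
\end{equation}

(2) Suppose that $\sigma$ and $\sigma'$ have disjoint labels. The arcs and end discs of $\sigma'$ lie in one sector $\Omega$ of $\sigma$, and those of $\sigma$ lie in one sector $\Omega'$ of $\sigma'$. Then $\Omega\cup\Omega'=\Sigma$, and \eqref{sector} gives $n\leq n-2$, which is absurd.

(3) Let the middle bigon have labels $\{i,i+1\}$. The two outer arcs join the discs labelled $i-1$ and $i+2$. Shrink $V$ to its core. The outer arcs then form a circle in one sector of the bigon, and bound a disc $D'$ in that sector. By \eqref{sector}, the interior of $D'$ meets the core in at most $\frac n2-3$ points.

The three bigons between the four arcs form a M\"obius band with boundary $\partial D'$. Its interior meets $\Sigma$ only in the circle formed by the middle arcs, so its union with $D'$ is an embedded projective plane. This projective plane contains the arc of the core from $i-1$ to $i+2$. After a small isotopy it meets the core transversely in at most $\frac n2-2$ points.

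The boundary of its regular neighbourhood is a sphere, which is essential because $Y\neq L(2,1)$. It meets $V$ in at most $n-4$ meridian discs, contradicting the minimality of $n$.
\end{proof}

\end{document}
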